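\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,slashed,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\vol}{vol}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}
\newcommand{\sC}{\mathsf C}
\newcommand{\sU}{\mathsf U}

\begin{document}

\title{The Yamabe problem on Connes--Landi noncommutative manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Connes--Landi deformation, modular curvature, Einstein--Hilbert action, Yamabe problem, Sobolev inequality}

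\begin{abstract}
We solve the Yamabe minimization problem for the modular scalar curvature on every Connes--Landi manifold of dimension $m\ge4$. Among all noncommutative Weyl factors of unit volume, the total scalar curvature attains its infimum at a smooth Weyl factor, and the curvature of this factor is constant. There is no assumption on the torus action or on the deformation parameter. Compactness holds below the level $N^{2/m}Y(S^m)$, where $N$ is the least dimension of an irreducible representation of the deformed algebra. The proof uses a closed formula for the Einstein--Hilbert action, a Sobolev inequality whose best constant is determined by $N$, and a Liouville theorem for an operator valued harmonic map flow.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Once a noncommutative space has a scalar curvature, one wants to know whether this curvature selects a best metric in each conformal class. For Riemannian manifolds this is the Yamabe problem, solved by Yamabe, Trudinger, Aubin and Schoen (see \cite{LP}): the total scalar curvature at fixed volume has a smooth minimizer.

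In modular geometry the answer is known for some conformally flat spaces. Following the work of Connes and Tretkoff, Connes and Moscovici \cite{CM} computed the curvature of the noncommutative two torus and showed that the flat metric is the extremum of the determinant functional. Fathizadeh and Khalkhali \cite{FK} showed that the flat metric is the extremum of the Einstein--Hilbert action on the noncommutative four torus. In both cases the extremal metric is known in advance, and the proof comes down to the sign of one function. Liu \cite{Liu1,Liu2} defined and computed the modular curvature on Connes--Landi deformations \cite{CL} of curved manifolds and found the gradient of the action; see also \cite{Liu3}. Semilinear equations on noncommutative tori were studied by Rosenberg \cite{Ros}. We know of no existence theorem in the literature for minimizers on a general curved background.

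We recall the setting of \cite{Liu2}. A torus acts by isometries on a closed spin manifold $M$ of dimension $m$, and $C^\infty(M_\theta)$ is the deformed algebra. A self-adjoint $h\in C^\infty(M_\theta)$ defines the metric $D_h=e^{h/2}\slashed De^{h/2}$. The first two heat coefficients of $D_h^2$ give its volume and its scalar curvature $\cS_h$. Hence there is a Yamabe functional $\cY(h)$, with infimum $Y(M_\theta)$. Table \ref{tab} compares the two problems.

\begin{table}[!htbp]
\centering
\begin{tabular}{|c|c|}\hline
Riemannian manifold & Connes--Landi manifold\\ \hline
$a^2g$, with $a>0$ & $D_h$, with $a=e^{-h}$\\ \hline
$\int|\nabla a^{(m-2)/2}|^2$ & the energy $E_0(a)$ in \eqref{eq:E}\\ \hline
semilinear scalar equation & harmonic map type equation \eqref{eq:EL}\\ \hline
threshold $Y(S^m)$ & threshold $N^{2/m}Y(S^m)$\\ \hline
\end{tabular}
\medskip
\caption{The Yamabe problem before and after deformation.}\label{tab}
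\end{table}

Our main result, Theorem \ref{thm:main}, is that \emph{$Y(M_\theta)$ is attained by a smooth $h$ whenever $m\ge4$}. Moreover
\[
Y(M_\theta)<N^{2/m}\,Y(S^m)
\]
unless $M$ is conformal to the round sphere and $N=1$. Here $N\in\{1,2,\dots,\infty\}$ is the least dimension of an irreducible representation of $C(M_\theta)$.

The point of the theorem is minimality. Torus invariant solutions of the classical Yamabe equation are central in $C^\infty(M_\theta)$, so they still have constant curvature after deformation. They need not be minimizers. Proposition \ref{prop:example} gives examples in which no minimizer comes from a classical metric.

Three ingredients enter the proof. The first is a closed formula for the action. In every dimension it is governed by the function
\[
(m-1)\frac{x^{m-1}+y^{m-1}}{x+y}-\frac{x^{m-1}-y^{m-1}}{x-y}.
\]
For $m=4$ the resulting energy is an ordinary Dirichlet integral. For $m>4$ it is the energy of maps into a cone of positive operators with a non-Euclidean metric.

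The second is the best constant in the critical Sobolev inequality. Symmetrization is not available, so we localize a logarithmic Sobolev inequality instead and then pass from it to the Sobolev inequality without loss in the constant. The closest earlier result is Yao's sharp logarithmic Sobolev inequality on quantum tori \cite{Yao}.

The third is regularity. The equation is quadratic in the gradient, and the estimates have to hold in operator norm. For harmonic maps one uses convex functions on the target, as in \cite{HKW}. We show that along solutions $a$ is superharmonic and $(\mu-a)^{-1}-\kappa a$ is subharmonic, both in the operator order. A Liouville theorem follows by removing the spectrum of $a$ in layers from the top.

When $N$ is finite we also use the strict inequality in the classical equivariant Yamabe problem, due to Hebey--Vaugon and Madani. We make no claim in dimension three.

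The paper is arranged as follows. Section \ref{sec:not} fixes notation and Section \ref{sec:conf} states the main results. Section \ref{sec:EH} treats the Einstein--Hilbert action, and Section \ref{sec:exist} constructs the minimizers. The two estimates used there are proved in Sections \ref{sec:sob} and \ref{sec:grad}. The special function computation is in Appendix \ref{app}.

\section{Notations for the deformed algebra}\label{sec:not}

Throughout, $(M,g)$ is a closed connected spin manifold of dimension $m\ge4$ with an isometric action of $T=\R^\ell/\Z^\ell$, and $\theta$ is a real skew-symmetric $\ell\times\ell$ matrix. We write $\cS$ for the scalar curvature of $g$, and
\[
n=m-2,\qquad c_m=\frac{m-2}{4(m-1)},\qquad \Delta=\operatorname{div}\nabla\le0 .
\]

\subsection{Deformed functions as equivariant maps}
Let $\A$ be the $C^*$-algebra generated by unitaries $U_r$, $r\in\Z^\ell$, with $U_rU_l=e^{i\pi\langle\theta r,l\rangle}U_{r+l}$. It has the trace $\tau(U_r)=\delta_{r0}$ and the action $\alpha_t(U_r)=e^{2\pi ir\cdot t}U_r$. Decompose $f\in C^\infty(M)$ as $\sum f_r$, where $f_r(tx)=e^{2\pi ir\cdot t}f_r(x)$. As in \cite{CDV}, the map $f\mapsto\sum f_rU_r$ gives
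\[
C^\infty(M_\theta)=\{f\in C^\infty(M,\A): f(tx)=\alpha_t(f(x))\},
\]
with pointwise product. Invariant functions, such as $\cS$, are central. The trace is $\varphi(f)=\int_M\tau(f)$, and $\|\cdot\|_p$ denotes the corresponding noncommutative $L^p$ norm. Since $\alpha$ fixes only the scalars,
\begin{equation}\label{eq:erg}
\int_Mf=\varphi(f)\,1 .
\end{equation}

The identification is unitary on $L^2$ and commutes with $\Delta$. So the Sobolev spaces $H^j$ are the classical ones, and bounded subsets of $C^\infty(M_\theta)$ are precompact. Let $p_t$ be the heat kernel of $M$. The Cauchy--Schwarz inequality over the isotypic components gives
\[
\|(e^{t\Delta}f)(x)\|\le\sum_r|\langle p_t(x,\cdot),f_r\rangle|\le\|p_t(x,\cdot)\|_2\|f\|_2\le Ct^{-m/4}\|f\|_2\qquad(t\le1).
\]
The heat semigroup is completely positive and contracts every $L^p$. By duality and interpolation, $\|e^{t\Delta}\|_{p\to q}\le Ct^{-\frac m2(\frac1p-\frac1q)}$ for $p\le q$ and $t\le1$. Together with Rellich's theorem this yields
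\begin{equation}\label{eq:sub}
H^1\subset L^q\ \text{compactly if }q<\tfrac{2m}n,\qquad
(B-\Delta)^{-1}:L^p\to L^q\ \text{if }\tfrac1p-\tfrac1q<\tfrac2m,\ B>0 .
\end{equation}
Complete positivity also gives the standard inequality (see, e.g., \cite[\S2.2]{Yao})
\begin{equation}\label{eq:mod}
\|\nabla|f|\|_2^2+\|\nabla|f^*|\|_2^2\le2\|\nabla f\|_2^2 .
\end{equation}
Linear H\"older and Schauder estimates for $\partial_t-\Delta$ hold for Banach space valued functions, as one sees by composing with linear functionals. Likewise the maximum principle holds in the operator order.

\subsection{Functional calculus}
Let $a$ be self-adjoint. For smooth functions $F(x,y)$ and $G(x,y,z)$ we define $F(a)(X)$ and $G(a)(X,Y)$ by Fourier expansion, starting from $f_1(a)Xf_2(a)$ and $f_1(a)Xf_2(a)Yf_3(a)$ for product functions. These expressions are smooth in $a$, and their derivatives are given by divided differences \cite{Lesch}. We write divided differences with square brackets. For instance,
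\[
F([x,y],z)=\frac{F(x,z)-F(y,z)}{x-y}.
\]
If $G(\cdot,y,\cdot)$ is a positive semidefinite kernel for every $y$, then
\begin{equation}\label{eq:pos}
G(a)(X,X)\ge0\qquad\text{for }X=X^* .
\end{equation}
This is clear if $a$ has finite spectrum, and follows in general by approximation in norm.

For $a=a^*\in C^\infty(M_\theta)$ there is a positive symmetric measure $\nu_a$ on $\R^2$ such that
\[
\int F\,d\nu_a=\varphi\Big(\sum_i\nabla_ia\cdot F(a)(\nabla_ia)\Big),
\]
where $i$ runs over an orthonormal frame. In particular $\langle\nabla f_1(a),\nabla f_2(a)\rangle=\int f_1[x,y]f_2[x,y]\,d\nu_a$. This gives the Stroock--Varopoulos inequality
\begin{equation}\label{eq:SV}
\langle\nabla a^p,\nabla a^q\rangle\ge\frac{4pq}{(p+q)^2}\|\nabla a^{(p+q)/2}\|_2^2\qquad(a\ge0,\ p,q\ge1).
\end{equation}
The same proof applies to bounded $a\ge0$ in $H^1$.

\subsection{Orbits and the number $N$}\label{sec:N}
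Let $x\in M$ have stabilizer $H$ and orbit $O$. The deformation of $O$ is the quantum torus $\A^H$, spanned by the $U_r$ with $r\in H^\perp$. Let $N_x\le\infty$ be the least dimension of a nonzero representation of $\A^H$, and put
\[
N=\min_{x\in M}N_x .
\]
Every irreducible representation of $C(M_\theta)$ factors through an orbit, so this is the number used in the introduction.

Suppose $N_x<\infty$. Taking determinants shows that the commutators of the $U_r$, $r\in H^\perp$, are $N_x$-th roots of unity. Hence $R=\{r\in H^\perp:U_r\text{ is central in }\A^H\}$ has finite index, and the commutator is a nondegenerate alternating bicharacter on $H^\perp/R$. By the structure theory of finite Heisenberg groups:
\begin{itemize}
\item $[H^\perp:R]=N_x^2$, and all irreducible representations of $\A^H$ have dimension $N_x$;
\item there is a subgroup $L\subset H^\perp$ of index $N_x$ such that the $U_r$, $r\in L$, commute.
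\end{itemize}
For $K=L^\perp\subset T$ the orbit $Kx$ has $N_x$ points.

Let $L\subset\Z^\ell$ be any subgroup on which the $U_r$ commute, and let $K=L^\perp$. After multiplying these $U_r$ by phases we obtain a representation $\tilde U$ of $L$. Then $f\mapsto\sum f_r\tilde U_r$ embeds the \emph{undeformed} algebra $C^\infty(M)^K$ in $C^\infty(M_\theta)$. The embedding preserves integrals and commutes with $\nabla$. We call the elements obtained in this way \emph{classical}.

\section{Conformal geometry and the Yamabe functional}\label{sec:conf}

\subsection{The modular scalar curvature}
Let $h=h^*\in C^\infty(M_\theta)$, and put $D_h=e^{h/2}\slashed De^{h/2}$ and $a=e^{-h}$. Thus $a$ runs over the positive invertible elements of $C^\infty(M_\theta)$, which we indicate by $a>0$. By \cite{Liu1,Liu2},
\[
\Tr(fe^{-tD_h^2})\sim\sum_{j\ge0}V_j(f,D_h^2)\,t^{(j-m)/2},\qquad V_0(f,D_h^2)=c_0\varphi(fa^m),
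\]
where $c_0=2^{\lfloor m/2\rfloor}(4\pi)^{-m/2}$ and each $V_j$ has a smooth density.

\begin{defn}
The scalar curvature $\cS_h\in C^\infty(M_\theta)$ is defined by
\[
V_2(f,D_h^2)=-\frac{c_0}{12}\,\varphi(fa^{m/2}\cS_ha^{m/2}).
\]
The Yamabe functional and the Yamabe constant are
\[
\cY(h)=\frac{\varphi(a^m\cS_h)}{\varphi(a^m)^{n/m}},\qquad Y(M_\theta)=\inf_h\cY(h).
\]
\end{defn}

Up to a constant factor, $a^{m/2}\cS_ha^{m/2}$ is the density $R_{D_h}$ of \cite{Liu2}, and the numerator of $\cY$ is the action $F_{\rm EH}(h)$ studied there. For $\theta=0$, $\cS_h$ is the scalar curvature of $e^{-2h}g$. We write
\[
Y(S^m)=m(m-1)\vol(S^m)^{2/m},\qquad
\Lambda(\mu)=\pi\mu(\mu-2)\Big(\frac{\Gamma(\mu/2)}{\Gamma(\mu)}\Big)^{2/\mu}.
\]
Then $\Lambda(m)=c_mY(S^m)$ is the Sobolev constant of $\R^m$.

\subsection{Main results}

\begin{thm}[The Yamabe problem]\label{thm:main}
Let $M_\theta$ be a Connes--Landi deformation of a closed connected spin manifold of dimension $m\ge4$.
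\begin{enumerate}
\item There is a self-adjoint $h\in C^\infty(M_\theta)$ with $\varphi(e^{-mh})=1$ and $\cY(h)=Y(M_\theta)$. Its scalar curvature is the constant $Y(M_\theta)$.
\item $Y(M_\theta)\le N^{2/m}Y(S^m)$. The inequality is strict unless $M$ is conformal to the round sphere and $N=1$.
\item For every real $y<N^{2/m}Y(S^m)$, the set of $h$ of unit volume whose scalar curvature is a constant at most $y$ is compact in $C^\infty(M_\theta)$.
\end{enumerate}
\end{thm}

The threshold comes from the following analogue of Aubin's inequality.

\begin{thm}\label{thm:sob}
For every real $N'$ with $0<N'<N$ there is $B>0$ such that
\[
(N')^{2/m}\Lambda(m)\,\|u\|_{2m/n}^2\le\|\nabla u\|_2^2+B\|u\|_2^2\qquad(u\in H^1).
\]
No such $B$ exists for $N'>N$. In particular, $H^1\subset L^{2m/n}$ is compact if and only if $N=\infty$.
\end{thm}

We quote one theorem from the classical theory.

\begin{thm}[Hebey--Vaugon \cite{HV}, Madani \cite{Mad1,Mad2}]\label{thm:HV}
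Let $K$ be a compact group of isometries of a closed connected spin manifold $(M,g)$ of dimension $m\ge3$. Let $k<\infty$ be the least cardinality of a $K$-orbit. Unless $M$ is conformal to the round sphere and $K$ has a fixed point, some $K$-invariant metric conformal to $g$ has Yamabe quotient less than $k^{2/m}Y(S^m)$.
\end{thm}

The cited papers prove this under the positive mass theorem, which holds for spin manifolds in all dimensions by Witten's argument \cite{Wit,LP}.

\section{The Einstein--Hilbert action}\label{sec:EH}

\subsection{A closed formula}
For $x,y>0$ put
\begin{equation}\label{eq:W}
\widehat W(x,y)=(m-1)\frac{x^{m-1}+y^{m-1}}{x+y}-\frac{x^{m-1}-y^{m-1}}{x-y},\qquad W=\frac{3n}{m(m-1)}\widehat W,
\end{equation}
and $Z(x,y)=W(x,y)/(x-y)^2$. The function $Z$ is smooth, and $Z(x,x)=\frac{n^2}4x^{n-2}$. For $m=4$ we have $Z=1$. Define
\begin{equation}\label{eq:E}
E_0(a)=\int Z\,d\nu_a,\qquad E(a)=E_0(a)+c_m\varphi(\cS a^n).
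\end{equation}

\begin{prop}\label{prop:EH}
We have $c_m\varphi(a^m\cS_h)=E(a)$. Moreover, $h$ is a critical point of $\cY$ if and only if $\cS_h$ is a constant.
\end{prop}

\begin{proof}
Let $\Pi_r$ be the isotypic projections on spinors. (If the action lifts only to a double cover of $T$, we shift the weights by a fixed one.) The unitary $\sum\Pi_r\otimes U_r$ carries the deformed action of $f$, tensored with $1$, to multiplication by the $\A$-valued function $f$. So the heat trace may be computed with $\Tr\otimes\tau$, from a differential operator with coefficients in $\A$.

With $k=a^{-1}$, the operator $D_h^2$ is conjugate to $k^2\slashed D^2+k\,\mathbf c(\nabla k)\slashed D$. The resolvent expansion shows that the density of $V_2$ is a sum of terms $F(a)(\Delta a)$, $\sum_iG(a)(\nabla_ia,\nabla_ia)$ and $-\frac{c_0}{12}\cS a^n$. This is the computation in \cite[\S\S3, 6]{Liu2}, where the parity of $m$ is used only to evaluate $F$ and $G$. Taking the trace and integrating by parts, we get
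\[
V_2(1,D_h^2)=\int\tilde Z\,d\nu_a-\frac{c_0}{12}\varphi(\cS a^n).
\]
Here $\tilde Z$ is smooth and symmetric. It depends only on $m$, and not on the manifold or on the tracial coefficient algebra. We may therefore compute it from one example with coefficients in $(M_2(\mathbb C),\Tr)$.

On $\R^m/2\pi\Z^m$, with first coordinate $s$, take
\[
a=e^{is\sigma}\begin{pmatrix}x&0\\0&y\end{pmatrix}e^{-is\sigma},\qquad\sigma=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
Then $\int\tilde Z\,d\nu_a=2(x-y)^2\tilde Z(x,y)$ per unit volume. The operator $D_h$ is unitarily equivalent to the Fourier multiplier $P(\xi)+J$, where
\[
P(\xi)=\operatorname{diag}(1/x,1/y)\otimes\textstyle\sum_i\xi_ie_i,\qquad J=(xy)^{-1/2}\sigma\otimes e_1,
\]
and the $e_i$ are self-adjoint Clifford generators. Let $\phi(\lambda)=e^{-\lambda^2}$. By Poisson summation the heat trace is $t^{-m/2}\int\Tr\phi(P(\xi)+\sqrt tJ)\,d\xi+O(t^\infty)$.

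The coefficient of $t$ in the integrand is $\frac12\sum|J_{ij}|^2\phi'[\lambda_i,\lambda_j]$. Here the eigenvalues $\lambda_i$ of $P(\xi)$ are $\pm r/x$ and $\pm r/y$, with $r=|\xi|$. Averaging over the directions of $\xi$ gives
\[
\frac{2^{\lfloor m/2\rfloor}}{xy}\Big(\frac1m\,\phi'\Big[\frac rx,\frac ry\Big]+\frac{m-1}m\,\phi'\Big[\frac rx,-\frac ry\Big]\Big).
\]
Since $\int_0^\infty\phi'(r/x)r^{m-2}dr=-\Gamma(m/2)x^{m-1}$, we find $V_2=-2c_0\widehat W(x,y)/m$ per unit volume. Hence $(x-y)^2\tilde Z=-c_0\widehat W/m$, which proves the first claim.

The second claim is the variation argument of \cite{CM,Liu2}. Vary $b=e^{h/2}$ and put $f=\dot bb^{-1}+b^{-1}\dot b$. The variation of $\Tr e^{-tD_h^2}$ is $2t\partial_t\Tr(fe^{-tD_h^2})$. So the variation of $V_j(1,D_h^2)$ is $(j-m)V_j(f,D_h^2)$. Every self-adjoint $f$ occurs, with $\dot b=\int_0^\infty e^{-s/b}fe^{-s/b}ds$. Thus $h$ is critical exactly when $V_2(\cdot,D_h^2)$ is a multiple of $V_0(\cdot,D_h^2)$.
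\end{proof}

\begin{lem}\label{lem:comp}
Let $W_0(x,y)=(x^{n/2}-y^{n/2})^2$. Then $W\ge W_0$, and $\partial_xW\ge\partial_xW_0$ for $x\ge y$. In particular $Z>0$ and $E_0(a)\ge\|\nabla a^{n/2}\|_2^2$.
\end{lem}

\begin{proof}
Write $W=(xy)^{n/2}w(t)$ and $W_0=(xy)^{n/2}w_0(t)$ with $t=\frac12\log(x/y)$. Then $w/w_0$ tends to $1$ at $t=0$ and is a positive multiple of
\[
\frac{\frac1m\sinh mt-\frac1n\sinh nt}{\sinh mt-\sinh(n-2)t-2\sinh2t}.
\]
The coefficients of $t^{2k+1}/(2k+1)!$ in the numerator and the denominator are
\[
F_k=m^{2k}-n^{2k},\qquad G_k=(n-2)\big(m^{2k}-(n-2)^{2k}\big)+4\big(m^{2k}-2^{2k}\big).
\]
For $0\le b\le c<1$ the sequence $(1-b^k)/(1-c^k)$ is nonincreasing. Since $n\ge2$, it follows that $F_k/G_k$ is nondecreasing in $k\ge1$. Hence the quotient of the two series is nondecreasing for $t>0$. So $w-w_0$ is nonnegative and nondecreasing there, and the lemma follows.
\end{proof}

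\subsection{Variation of the action}
Differentiating \eqref{eq:E} and integrating by parts gives
\begin{equation}\label{eq:var}
dE_0(a)[b]=-2\varphi\big(b\cdot Z(a)(\cT(a))\big),\qquad\cT(a)=\Delta a+\Xi(a).
\end{equation}
Here $\Xi(a)=\sum_i\gamma(a)(\nabla_ia,\nabla_ia)$, and $\gamma$ is the Christoffel function
\begin{equation}\label{eq:gamma}
\gamma(x,y,z)=\frac{Z([x,y],z)+Z(x,[y,z])-Z([x,z],y)}{Z(x,z)} .
\end{equation}
For $n<s\le m$ put $Q_s(a)=E(a)/\varphi(a^s)^{n/s}$, so that $Q_m=c_m\cY$. The critical points of $Q_s$ are the solutions of
\begin{equation}\label{eq:EL}
-\frac n2\cT(a)+c_m\cS a=\lambda a^{s-n+1},\qquad\lambda=\frac{E(a)}{\varphi(a^s)} .
\end{equation}

\begin{lem}\label{lem:test}
For $a>0$ we have $-\frac n2\varphi(a^{n-1}\cT(a))=E_0(a)$, and for $r\ge n$,
\[
-\frac n2\varphi\big(a^{r-1}\cT(a)\big)\ge\frac{n(2r-n)}{r^2}\|\nabla a^{r/2}\|_2^2 .
\]
\end{lem}

\begin{proof}
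Put $\sigma=r-n$. By \eqref{eq:var} the left side is $\frac1ndE_0(a)[a^{1+\sigma}]$. For $\sigma=0$ this is $E_0(a)$ by homogeneity. In general $E_0(\psi(a))=\int W(\psi(x),\psi(y))(x-y)^{-2}d\nu_a$. The function $D=W-W_0$ is symmetric and homogeneous of degree $n$. For $x\ge y$, Lemma \ref{lem:comp} gives
\[
(x^{1+\sigma}\partial_x+y^{1+\sigma}\partial_y)D=ny^\sigma D+(x^\sigma-y^\sigma)x\partial_xD\ge0 .
\]
So replacing $W$ by $W_0$ can only decrease the variation. Hence the left side is at least $\langle\nabla a^{n/2},\nabla a^{r-n/2}\rangle$. Now apply \eqref{eq:SV}.
\end{proof}

The next two statements are proved in Appendix \ref{app} and Section \ref{sec:grad}, respectively.

\begin{prop}\label{prop:gamma}
For each $y>0$ the kernel $\gamma(\cdot,y,\cdot)$ is positive semidefinite. Hence $\Xi(a)\ge0$. For each compact interval $I\subset(0,\infty)$ there is $\kappa>0$ such that the kernel
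\[
(x,z)\longmapsto\frac2{\mu-y}-\gamma(x,y,z)+\kappa(\mu-x)\gamma(x,y,z)(\mu-z)
\]
is positive semidefinite whenever $y,\mu\in I$ and $y<\mu$.
\end{prop}

\begin{thm}\label{thm:grad}
Let $a:M\times[0,t_1]\to\A$ be smooth, with $C^{-1}\le a\le C$ and $\|\partial_ta-\cT(a)\|_\infty\le C$. Then $\|\nabla a(t)\|_\infty\le C'\max(1,t^{-1/2})$, where $C'$ depends only on $C$ and $M$.
\end{thm}

\section{Existence of minimizers}\label{sec:exist}

We follow the subcritical scheme of Yamabe, Trudinger and Aubin. The subcritical solutions are produced by a heat flow, so only smooth invertible elements occur.

\subsection{The subcritical flow}
Consider the equation
\begin{equation}\label{eq:flow}
\partial_ta=\cT(a)+\frac2n\big(\lambda a^{s-n}-c_m\cS\big)a,\qquad\lambda(t)=\frac{E(a)}{\varphi(a^s)} .
\end{equation}

\begin{lem}\label{lem:apriori}
Let $n<s\le m$ and $q>m/2$. Let $a>0$ be a smooth solution of \eqref{eq:flow} on $[0,t_1)$, $t_1\le\infty$, such that
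\[
|\lambda|\le C_0,\qquad C_0^{-1}\le\varphi(a^n)\le C_0,\qquad\|a^{s-n}\|_q\le C_0 .
\]
Then $a$, $a^{-1}$ and all derivatives of $a$ are uniformly bounded away from $t=0$. If $a$ is stationary, the bounds depend only on $M_\theta$, $q$ and $C_0$.
\end{lem}

\begin{proof}
We first use Moser's iteration. Put $w=a^{r/2}$ and $y_r=\varphi(a^r)$ for $r\ge2n$. Lemma \ref{lem:test} and H\"older's inequality give
\[
\dot y_r\le-2\|\nabla w\|_2^2+Cr\|w\|_{2q'}^2,\qquad q'=\frac q{q-1}<\frac mn .
\]
By \eqref{eq:sub} and interpolation, $\|w\|_{2q'}^2\le\epsilon\|\nabla w\|_2^2+C\epsilon^{-k}\|w\|_1^2$ for some $k$ and all $0<\epsilon\le1$. Therefore $\dot y_r\le-y_r+Cr^{k+1}y_{r/2}^2$, and
\[
\sup_ty_r\le\max\big\{y_r(0),\ Cr^{k+1}\sup_ty_{r/2}^2\big\}.
\]
In the stationary case the term $y_r(0)$ can be omitted. Iterating over $r=2^in$ bounds $\|a\|_\infty$.

Since $\Xi(a)\ge0$, we now have $(\partial_t-\Delta)a\ge-Ca$. Thus $a(t)\ge e^{-Ct'}e^{t'\Delta}a(t-t')$ for $0\le t'\le t$. This gives a lower bound for $t\le1$. For $t\ge1$ we use the positivity of the heat kernel and \eqref{eq:erg}:
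\[
a(t)\ge c\int_Ma(t-1)=c\,\varphi(a(t-1))\ge c\,C_0^{-1}\|a\|_\infty^{1-n}.
\]
Theorem \ref{thm:grad} bounds $\nabla a$, and linear parabolic estimates bound the higher derivatives.
\end{proof}

\begin{prop}\label{prop:subcrit}
Let $n<s<m$ and $a_0>0$. Then \eqref{eq:EL} has a smooth solution $a>0$ with $Q_s(a)\le Q_s(a_0)$.
\end{prop}

\begin{proof}
Normalize $\varphi(a_0^n)=1$. Equation \eqref{eq:flow} is a semilinear heat equation. Duhamel's formula gives a local solution with initial value $a_0$ in the space of equivariant self-adjoint $C^1$ maps. The solution is smooth, and it continues as long as $a$, $a^{-1}$ and $\nabla a$ stay bounded. By Lemma \ref{lem:test} and \eqref{eq:var},
\[
\frac d{dt}\varphi(a^n)=0,\qquad\frac d{dt}Q_s(a)=-2\varphi(a^s)^{-n/s}\,\varphi\big(\dot a\cdot Z(a)(\dot a)\big)\le0 .
\]
For $u=a^{n/2}$, Lemma \ref{lem:comp} and \eqref{eq:sub} give
\[
\|\nabla u\|_2^2-C\le E(a)\le C\|u\|_{2s/n}^2\le\tfrac12\|\nabla u\|_2^2+C'.
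\]
So $E(a)$ and $\varphi(a^s)$ are bounded. By H\"older's inequality $\varphi(a^s)$ is also bounded away from zero. Hence Lemma \ref{lem:apriori} applies with $q=s/(s-n)>m/2$. The flow exists for all time, and its trajectory is precompact among the positive invertible elements. Since $Q_s$ is bounded below, $\|\dot a(t_i)\|_2\to0$ along some sequence $t_i\to\infty$. Any limit point of $a(t_i)$ is the required solution.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{lem}\label{lem:compact}
Let $s_i\le m$ and $s_i\to m$. Let $a_i>0$ solve \eqref{eq:EL} with exponent $s_i$, with $\varphi(a_i^{s_i})=1$ and $\limsup\lambda_i<N^{2/m}\Lambda(m)$. Then a subsequence converges in $C^\infty(M_\theta)$ to an invertible element.
\end{lem}

\begin{proof}
We have $\lambda_i=E(a_i)\ge-C\varphi(a_i^n)\ge-C'$. Choose $\bar\lambda>0$ and $N'<N$ with $\limsup\lambda_i<\bar\lambda<(N')^{2/m}\Lambda(m)$. Fix $r\in(n,m)$ so close to $n$ that
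\[
\bar\lambda<\frac{n(2r-n)}{r^2}(N')^{2/m}\Lambda(m).
\]
Put $w_i=a_i^{r/2}$. Lemma \ref{lem:test} and H\"older's inequality give, for large $i$,
\[
\frac{n(2r-n)}{r^2}\|\nabla w_i\|_2^2\le C\|w_i\|_2^2+\bar\lambda\,\|a_i^{s_i-n}\|_{m/2}\,\|w_i\|_{2m/n}^2 .
\]
Here $\|w_i\|_2$ is bounded because $r\le s_i$. Also $\|a_i^{s_i-n}\|_{m/2}\le1+o(1)$ because $(s_i-n)m/2\le s_i$. By Theorem \ref{thm:sob} the last term can be absorbed, so $\varphi(a_i^{rm/n})$ is bounded. Since $rm/n>m$, interpolation bounds $\varphi(a_i^n)$ from below. Now Lemma \ref{lem:apriori} applies with $q=rm/(2n)$.
\end{proof}

Part (3) of the theorem is Lemma \ref{lem:compact} with $s_i=m$, combined with Proposition \ref{prop:EH}.

Part (2) is trivial if $N=\infty$. Otherwise choose $x$ with $N_x=N$, and let $K$ be as in Section \ref{sec:N}. It has an orbit with $N$ points. A $K$-invariant conformal metric gives a classical element of $C^\infty(M_\theta)$. This element commutes with its gradient, so by Proposition \ref{prop:EH} it has the same Yamabe quotient. Theorem \ref{thm:HV} gives the strict inequality unless $M$ is conformally round and $K$ fixes a point $x'$. In that case $N_{x'}=1$, so $N=1$. The compact group $T$ then preserves a round metric in the conformal class, and this gives a central $h_0$ with $\cY(h_0)=Y(S^m)$.

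For part (1), note that $Y(M_\theta)>-\infty$ by Lemma \ref{lem:comp}. If equality holds in (2), then $h_0$ is a minimizer. Otherwise take a minimizing sequence $b_i$ for $Q_m$, and choose $s_i\uparrow m$ with $Q_{s_i}(b_i)\to c_mY(M_\theta)$. Proposition \ref{prop:subcrit} gives solutions $a_i$. After rescaling them, $\varphi(a_i^{s_i})=1$ and $\limsup\lambda_i\le c_mY(M_\theta)$. By Lemma \ref{lem:compact} they subconverge to a smooth $a>0$ with $\varphi(a^m)=1$ and $E(a)\le c_mY(M_\theta)$. Thus $h=-\log a$ is a minimizer, and $\cS_h=Y(M_\theta)$ by Proposition \ref{prop:EH}. \qed

\subsection{Minimizers which are not classical}

\begin{prop}\label{prop:example}
Let $M=S^{m-2}\times(\R/L\Z)^2$, with $T$ the two torus acting on the second factor. If $L$ is large, and $\theta_{12}$ is irrational and sufficiently small, then no minimizer of $\cY$ is classical.
\end{prop}

\begin{proof}
Since $\theta_{12}$ is irrational, a classical element has its Fourier support on a line. It corresponds to a function on $S^{m-2}\times\R$ with a period at most $L$, hence with a period $L'\in[L/2,L]$. Integrals over $M$ are $L^2/L'\ge L$ times the integrals over $S^{m-2}\times\R/L'\Z$. The latter manifolds satisfy a uniform Sobolev inequality with exponent $2m/n$ for $L'\ge1$, and $\cS$ is a positive constant. So $\cY\ge cL^{2/m}$ on classical elements, with $c$ depending only on $m$. Fix $L\ge2$ such that $cL^{2/m}>Y(S^m)$.

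Now take $a=b^*b+\epsilon$, where $b$ has finite Fourier support and the product is the deformed one. Approximating $Z$ by polynomials shows that $Q_m(a)$ is continuous in $\theta$. For $\theta=0$ these elements are dense among the positive functions. Hence $\limsup_{\theta\to0}Y(M_\theta)\le Y(M)\le Y(S^m)$.
\end{proof}

\section{The Sobolev inequality}\label{sec:sob}

For any trace $\varphi$ we write $\Ent(f)=\varphi(|f|^2\log|f|^2)-\|f\|_2^2\log\|f\|_2^2$. For a finite trace, this is lower semicontinuous on $L^2$. We say that $\mathrm{LS}(d,N')$ holds for a class of elements if there is $t_0>0$ such that, for all $f$ in the class,
\begin{equation}\label{eq:LS}
\Ent(f)\le4t\|\nabla f\|_2^2-\Big(\frac d2\log(4\pi e^2t)+\log N'\Big)\|f\|_2^2\qquad(0<t\le t_0).
\end{equation}
Gross's inequality \cite{Gross} gives $\mathrm{LS}(d,1)$ on $\R^d$.

Replacing $\|\nabla f\|_2^2$ by $(1+\epsilon)\|\nabla f\|_2^2+C\|f\|_2^2$ costs only a factor $1+O(\epsilon)$ in $N'$, after $t_0$ is decreased. Also, if $\chi_i$ are smooth central functions with $\sum\chi_i^2=1$, then
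\begin{equation}\label{eq:loc}
\Ent(f)\le\sum_i\Ent(\chi_if),\qquad\sum_i\|\nabla(\chi_if)\|_2^2\le\|\nabla f\|_2^2+C\|f\|_2^2 .
\end{equation}
The first inequality is Jensen's. So \eqref{eq:LS} is a local property, up to an arbitrarily small loss in $N'$.

\subsection{Along an orbit}
Fix $x\in M$, with stabilizer $H$ and orbit $O$ of dimension $d$. Choose $d$ elements of the Lie algebra of $T$ which give an orthonormal frame of $O$. Let $\delta=(\delta_1,\dots,\delta_d)$ be the corresponding derivations of $\A$. We give $\A$ the trace $\vol(O)\tau$ and the gradient $\delta$.

\begin{lem}\label{lem:orbit}
For $N'<N_x$, the inequality $\mathrm{LS}(d,N')$ holds for the smooth $H$-eigenvectors in $\A$.
\end{lem}

\begin{proof}
If $A$ is an $H$-eigenvector, then $|A|$ and $|A^*|$ lie in $\A^H$. By \eqref{eq:mod} for $\delta$, and by approximation, it suffices to treat smooth $u>0$ in $\A^H$. The case $d=0$ is trivial.

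Suppose $N_x<\infty$. The center of $\A^H$ is $C(O/G)$, where $G=R^\perp/H$ has order $N_x^2$. In each irreducible representation, the expectation $\mathsf E$ onto the center is the normalized matrix trace. Put $v=(\mathsf Eu^2)^{1/2}$. Then $u^2\le N_xv^2$, so
\[
\Ent(u)\le\Ent(v)+\|u\|_2^2\log N_x .
\]
Also $\|\delta v\|_2\le\|\delta u\|_2$, by the Cauchy--Schwarz inequality for $\mathsf E$. By \eqref{eq:loc}, the flat torus $O/G$ satisfies $\mathrm{LS}(d,1-\epsilon)$. Our trace is $N_x^2$ times its Riemannian measure. So $v$ satisfies $\mathrm{LS}(d,(1-\epsilon)N_x^2)$, and the claim follows.

Suppose $N_x=\infty$. Let $\Delta_O=\sum\delta_i^2$ on $\A^H$, with $\Delta_OU_r=-\lambda_rU_r$. Interpolating as in Davies--Simon \cite{DS}, Stein's theorem gives $\|e^{2\vartheta t\Delta_O}\|_{2\to2/(1-\vartheta)}\le\|e^{2t\Delta_O}\|_{2\to\infty}^\vartheta$. Differentiating at $\vartheta=0$, we get
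\[
\Ent(u)\le4t\|\delta u\|_2^2+\|u\|_2^2\log\|e^{2t\Delta_O}\|_{2\to\infty}^2 .
\]
So it is enough to prove $\|e^{t\Delta_O}\|_{2\to\infty}^2=o(t^{-d/2})$. By the Cauchy--Schwarz inequality,
\[
\|e^{t\Delta_O}\|_{2\to\infty}^2\le C\sup_\psi\sum_{r\in H^\perp}e^{-2t\lambda_r}|\psi(U_r)|^2,
\]
where $\psi$ runs over the states of $\A^H$.

Let $\pi$ be the GNS representation of $\psi$. Then $r\mapsto\operatorname{Ad}\pi(U_r)$ is a unitary representation of $H^\perp$ on the Hilbert--Schmidt operators. Its coefficient at the projection onto the cyclic vector is $|\psi(U_r)|^2$. So these numbers are the Fourier coefficients of a probability measure $\rho_\psi$ on $O=T/H$. An atom at the origin would give a nonzero Hilbert--Schmidt operator commuting with $\pi$, hence a finite dimensional representation. Thus there is no such atom. The heat kernel bound on $O$ gives
\[
t^{d/2}\sum_re^{-2t\lambda_r}|\psi(U_r)|^2\le C\int_Oe^{-c\operatorname{dist}(0,\cdot)^2/t}\,d\rho_\psi\qquad(t\le1).
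\]
The right side is weak$^*$ continuous in $\psi$ and decreases to $0$ as $t\downarrow0$. By Dini's theorem the convergence is uniform.
\end{proof}

\subsection{Normal to an orbit}
Let $V$ be a Euclidean space with its standard Gaussian measure. Fix an orthonormal basis of $V\otimes\mathbb C$, with directional derivatives $\partial_j$. Let $h_\alpha$ be the corresponding orthonormal Hermite polynomials, so that $\partial_jh_\alpha=\sqrt{\alpha_j}\,h_{\alpha-e_j}$. The next lemma is a Gaussian counterpart of the entropy inequality for crossed products in \cite{Yao}. The use of uniform smoothness for inequalities of this kind goes back to Carlen and Lieb \cite{CaL}.

\begin{lem}\label{lem:gauss}
For a finite sum $F=\sum h_\alpha A_\alpha$ with $A_\alpha\in\A$,
\[
\Ent(F)\le2\|\nabla_VF\|_2^2+\sum_\alpha\Ent(A_\alpha).
\]
\end{lem}

\begin{proof}
We show that for $p>2$,
\begin{equation}\label{eq:hyper}
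\|F\|_p^2\le\sum_\alpha(p-1)^{|\alpha|}\|A_\alpha\|_p^2 .
\end{equation}
Equality holds at $p=2$, and the lemma follows by differentiating there.

Let $\Phi(A)=\tau(|A|^p)$. We claim that for each $A$ there is a complex Hermitian form $\mathfrak h_A$ with
\begin{equation}\label{eq:hess}
\Phi''(A)(X,X)\le\mathfrak h_A(X)\le p(p-1)\|A\|_p^{p-2}\|X\|_p^2 .
\end{equation}
In the finite von Neumann algebra generated by $\A$ we can multiply by a unitary and assume $A\ge0$. Let $f(x)=x^{p-1}$, $F_1(x,y)=f[x,y]$ and $F_2(x,y)=(f(x)+f(y))/(x+y)$. Write $X=X_1+iX_2$ with $X_1,X_2$ self-adjoint. Passing to the self-adjoint $2\times2$ dilation of $A+tX$ gives
\[
\Phi''(A)(X,X)=p\langle X_1,F_1(A)(X_1)\rangle+p\langle X_2,F_2(A)(X_2)\rangle .
\]
Since $F_2\le F_1$, this is at most $\mathfrak h_A(X)=p\langle X,F_1(A)(X)\rangle$. The Ball--Carlen--Lieb inequality \cite{BCL}, valid in any von Neumann algebra \cite{RX}, states that
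\[
\Big(\frac{\|P+tQ\|_p^p+\|P-tQ\|_p^p}2\Big)^{2/p}\le\|P\|_p^2+(p-1)t^2\|Q\|_p^2 .
\]
Take $P=\left(\begin{smallmatrix}A&0\\0&A\end{smallmatrix}\right)$ and $Q=\left(\begin{smallmatrix}0&X\\X^*&0\end{smallmatrix}\right)$. The terms of order $t^2$ give the second inequality in \eqref{eq:hess}.

We prove \eqref{eq:hyper} by induction on the degree. Let $F_t=\sum e^{-t|\alpha|}h_\alpha A_\alpha$. By Gaussian integration by parts, $-\frac d{dt}\|F_t\|_p^p$ is the integral of $\sum_e\Phi''(F_t)(\partial_eF_t,\partial_eF_t)$, where $e$ runs over a real orthonormal basis. After we replace $\Phi''$ by the Hermitian form $\mathfrak h$, the sum is the same in our complex basis. So \eqref{eq:hess}, H\"older's inequality and the induction hypothesis give
\[
-\frac d{dt}\|F_t\|_p^2\le2(p-1)\sum_j\|\partial_jF_t\|_p^2\le2\sum_\alpha|\alpha|e^{-2t|\alpha|}(p-1)^{|\alpha|}\|A_\alpha\|_p^2 .
\]
Integrating over $t>0$ proves \eqref{eq:hyper}.
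\end{proof}

\begin{prop}\label{prop:LS}
For $N'<N$, the inequality $\mathrm{LS}(m,N')$ holds on $H^1(M_\theta)$.
\end{prop}

\begin{proof}
Let $V$ be the normal space to $O$ at $x$. Let $F:V\to\A$ be compactly supported, $H$-equivariant, and smooth both on $V$ and for the action $\alpha$. We use the trace $\vol(O)\int_V\tau\,dv$. Let $\varrho_t$ be the Gaussian density of variance $2t$, and expand $G=F\varrho_t^{-1/2}$ in Hermite polynomials. Since $H$ is abelian, the basis of $V\otimes\mathbb C$ can be chosen to consist of $H$-eigenvectors. Then every coefficient $A_\alpha$ is an $H$-eigenvector.

Apply Lemma \ref{lem:gauss}, rescaled to variance $2t$, to the partial sums of $G$. Apply Lemma \ref{lem:orbit} to each $A_\alpha$ and pass to the limit. Finally use
\begin{align*}
\Ent(F)&=\Ent_{\varrho_t}(G)-\tfrac{m-d}2\log(4\pi t)\|F\|_2^2-\tfrac1{4t}\||v|F\|_2^2,\\
4t\|\nabla_VG\|^2_{\varrho_t}&=4t\|\nabla_VF\|_2^2-(m-d)\|F\|_2^2+\tfrac1{4t}\||v|F\|_2^2 .
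\end{align*}
The result is $\mathrm{LS}(m,N')$ for $F$, with the gradient $(\nabla_V,\delta)$, for every $N'<N_x$.

Now let $f\in C^\infty(M_\theta)$ be supported in a thin invariant tube around $O$. Put $F(v)=J(v)^{1/2}f(\exp_xv)$. Here $J$ is the $H$-invariant density of the Riemannian volume on $T\times_HV$, with $J(0)=1$. If the tube is thin enough, then $\|F\|_2=\|f\|_2$, the two entropies differ by at most $\epsilon\|f\|_2^2$, and
\[
\|\nabla_VF\|_2^2+\|\delta F\|_2^2\le(1+\epsilon)\|\nabla f\|_2^2+C\|f\|_2^2 .
\]
Cover $M$ by finitely many such tubes, and apply \eqref{eq:loc} with invariant functions $\chi_i$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sob}}
We pass through the Gagliardo--Nirenberg quotients of Del Pino and Dolbeault \cite{DD}. On $\R^m$, Carlen, Carrillo and Loss \cite{CCL} showed that one member of this family implies the sharp Hardy--Littlewood--Sobolev inequality dual to the Sobolev inequality. Here each member is compared with the next.

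Fix $N'<N$ and put $\cE(u)=\|\nabla u\|_2^2+B\|u\|_2^2$. By Proposition \ref{prop:LS}, if $B$ is large, \eqref{eq:LS} holds with $\cE$ in place of the Dirichlet integral for all $t>0$ and all $d=\mu\in(m,m+1)$. Optimizing in $t$ gives
\begin{equation}\label{eq:LSmu}
\cE(u)\ge(N')^{2/\mu}\,\frac{\pi e\mu}2\,e^{2\Ent(u)/\mu}\qquad(\|u\|_2=1).
\end{equation}
Fix $\mu$. For $j=\mu-2,\mu-1,\mu,\dots$ put
\[
\beta=2(j+2-\mu),\qquad\eta=2j+2-\mu,\qquad M_i=\varphi(|u|^{2+2i/j}).
\]
Note that $\mu+\beta=\eta+2$. Consider the homogeneous quotient and its infimum
\[
I_j(u)=\cE(u)\,M_1^{\beta/\mu}M_2^{-\eta/\mu},\qquad L_j=\inf\{I_j(u):0\ne u=u^*\in H^1\}.
\]

\emph{Step 1: minimizers.} Fix $\mu'\in(m,\mu)$ and normalize $M_1=1$. By \eqref{eq:sub} with $q=2\mu'/(\mu'-2)$ and H\"older's inequality, $M_2\le(C\cE)^{\mu'/(2j+2-\mu')}$. Hence
\begin{equation}\label{eq:coerc}
I_j\ge\cE\cdot\max(1,C\cE)^{-\mu'/\mu},
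\end{equation}
uniformly in $j$. By compactness and \eqref{eq:mod}, there is a minimizer $u=u_j\ge0$. It satisfies
\[
\frac{\mu j}{\cE(u)}(B-\Delta)u+\frac{\beta(j+1)}{M_1}u^{1+2/j}=\frac{\eta(j+2)}{M_2}u^{1+4/j}.
\]
So $0\le u\le C(B-\Delta)^{-1}u^{1+4/j}$. The exponent is subcritical, and iterating \eqref{eq:sub} shows that $u$ is bounded.

\emph{Step 2: from $j$ to $j+1$.} Put $u'=u^{1+1/j}$. Pair the equation with $u^{1+2/j}$ and use \eqref{eq:SV}. This gives $\mu X_1+\beta X_2\le(\mu+\beta)X_3$, where
\[
X_1=\frac{j^2(j+2)}{(j+1)^2}\frac{\cE(u')}{\cE(u)},\qquad X_2=(j+1)\frac{M_2}{M_1},\qquad X_3=\frac{\eta(j+2)}{\eta+2}\frac{M_3}{M_2}.
\]
By the arithmetic--geometric mean inequality, $X_1^\mu X_2^\beta\le X_3^{\mu+\beta}$. Since $I_{j+1}(u')^\mu=\cE(u')^\mu M_2^{\beta+2}M_3^{-\eta-2}$, this inequality is equivalent to
\[
I_{j+1}(u')\le k_jI_j(u),
\]
with a constant $k_j$ depending only on $j$ and $\mu$. Thus $L_{j+1}\le k_jL_j$.

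To identify $k_j$, consider the model $u=(1+r^2)^{-j/2}$ on $(0,\infty)$, with $B=0$ and the measure $2\pi^{\mu/2}\Gamma(\mu/2)^{-1}r^{\mu-1}dr$. There
\[
M_i=\pi^{\mu/2}\frac{\Gamma(j+i-\mu/2)}{\Gamma(j+i)},\qquad\cE(u)=\frac{j^2\mu}{2(j+1)}M_1 .
\]
These formulas give $X_1=X_2=X_3=\eta/2$. So the model values $L_j^0$ of $I_j$ satisfy $L_{j+1}^0=k_jL_j^0$. They also give $L_{\mu-2}^0=\Lambda(\mu)$ and $L_j^0\to\pi e\mu/2$. In particular $L_j/L_j^0$ is nonincreasing in $j$.

\emph{Step 3: the limit.} By Step 2 and \eqref{eq:coerc}, the $u_j$ are bounded in $H^1$. A subsequence converges weakly in $H^1$, and strongly in $L^q$ for some $q>2$, to an element $u$ with $\|u\|_2=1$. The convex functions $r\mapsto\log\varphi(u_j^r)$ converge near $r=2$. Their limit is differentiable at $2$, with derivative $\frac12\Ent(u)$. So their slopes on $[2+2/j,2+4/j]$ converge to this value, that is, $j\log M_2\to\Ent(u)$. By \eqref{eq:LSmu}, $\lim L_j/L_j^0\ge(N')^{2/\mu}$.

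It follows that $L_{\mu-2}\ge(N')^{2/\mu}\Lambda(\mu)$, which reads
\[
(N')^{2/\mu}\Lambda(\mu)\|u\|_{2\mu/(\mu-2)}^2\le\cE(u)\qquad(u=u^*).
\]
Let $\mu\downarrow m$ and use \eqref{eq:mod} to obtain the inequality of the theorem. If $N<\infty$, it fails for $N'>N$ on classical elements made of $N$ standard bubbles concentrating on the orbit $Kx$ of Section \ref{sec:N}. The statement on compactness follows from these two facts and Rellich's theorem. \qed

\section{The gradient estimate}\label{sec:grad}

\subsection{A Liouville theorem}

\begin{thm}\label{thm:liou}
Let $a:\R^m\times(-\infty,0]\to B(\cH)$ be a classical solution of $\partial_ta=\cT(a)$, where $\cH$ is any Hilbert space. If $C^{-1}\le a\le C$, then $a$ is constant.
\end{thm}

\begin{proof}
Let $\kappa$ be given by Proposition \ref{prop:gamma} for $I=[C^{-1},C+1]$. Since $(\partial_t-\Delta)a=\Xi(a)\ge0$, the operators $(e^{(t-s)\Delta}a(s))(x)$ decrease as $s\to-\infty$. Let $a_\infty$ be their strong limit. It does not depend on $(x,t)$, because the difference of the corresponding heat kernels tends to zero in $L^1$. Thus
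\[
v=a-a_\infty\ge0,\qquad e^{(t-s)\Delta}v(s)\to0\ \text{ strongly}.
\]

Let $\mu_0=\sup\|a\|$ and $\mu_0<\mu<\mu_0+1$. Put $r=(\mu-a)^{-1}$ and $r_\infty=(\mu-a_\infty)^{-1}$. By Proposition \ref{prop:gamma} and \eqref{eq:pos},
\[
(\partial_t-\Delta)r=r\,\Xi(a)\,r-2\sum_ir(\nabla_ia)r(\nabla_ia)r\le\kappa\,\Xi(a).
\]
So $r-\kappa a$ is a bounded subsolution of the heat equation. The identity
\[
r-r_\infty=r_\infty vr_\infty+r_\infty vrvr_\infty
\]
shows that $r_\infty vr_\infty\le r-r_\infty\le C_\mu r_\infty vr_\infty$. In particular the heat averages of $r-\kappa a$ tend to $r_\infty-\kappa a_\infty$. The maximum principle now gives
\begin{equation}\label{eq:key}
r_\infty vr_\infty\le r-r_\infty\le\kappa v .
\end{equation}

This has two consequences. First, $(\mu-\mu_0)^{-1}=\sup\|r\|\le\|r_\infty\|+\kappa C$. Letting $\mu\downarrow\mu_0$ gives
\begin{equation}\label{eq:top}
\|a_\infty\|=\sup\|a\| .
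\end{equation}
Second, iterating \eqref{eq:key} gives $r_\infty^jvr_\infty^j\le\kappa^jv$ for all $j$. So $v$ vanishes on the spectral subspace where $r_\infty>\sqrt\kappa$. Letting $\mu\downarrow\mu_0$ again, we get $vP=0$, where $P$ is the spectral projection of $a_\infty$ for $(\mu_0-\kappa^{-1/2},\mu_0]$.

Hence $a$ commutes with $P$ and is constant on $P\cH$. Its restriction to $(1-P)\cH$ is again a solution, with limit $a_\infty(1-P)$. By \eqref{eq:top}, this restriction has norm at most $\mu_0-\kappa^{-1/2}$. We repeat the argument with the same $\kappa$. After finitely many steps the remaining subspace is zero.
\end{proof}

\subsection{Proof of Theorem \ref{thm:grad}}
Suppose the estimate fails along a sequence $a_j$. Let $(x_j,t_j)$ maximize $\min(1,t)^{1/2}\|\nabla a_j(x,t)\|$, and put $R_j=\|\nabla a_j(x_j,t_j)\|$. Then $R_j\to\infty$ and $R_j^2t_j\to\infty$, and $\|\nabla a_j\|\le\sqrt2R_j$ on $[t_j/2,t_j]$. Define
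\[
\tilde a_j(x,t)=a_j\big(\exp_{x_j}(x/R_j),\,t_j+t/R_j^2\big).
\]
The domains exhaust $\R^m\times(-\infty,0]$, and the rescaled metrics converge to the Euclidean metric. With respect to these metrics, $\nabla\tilde a_j$ is bounded and $\partial_t\tilde a_j-\cT(\tilde a_j)\to0$ uniformly. So $(\partial_t-\Delta)\tilde a_j$ is bounded. By the interior estimates, $\tilde a_j$ and $\nabla\tilde a_j$ are locally H\"older continuous in norm, uniformly in $j$.

The sequence $(\tilde a_j)$ therefore defines a map $a$ from $\R^m\times(-\infty,0]$ to a norm ultrapower of $\A$, which is a $C^*$-algebra. Its gradient is H\"older continuous and is represented by $(\nabla\tilde a_j)$. By equicontinuity, integration against test functions commutes with the passage to the ultrapower. So does the functional calculus. Hence $a$ solves $\partial_ta=\cT(a)$ weakly, and by Schauder theory classically. It satisfies $C^{-1}\le a\le C$ and $\|\nabla a(0,0)\|=1$. This contradicts Theorem \ref{thm:liou}. \qed

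\appendix

\section{Computation for the Christoffel function}\label{app}

We prove Proposition \ref{prop:gamma}. For $m=4$ we have $\gamma=0$, so assume $m\ge5$.

\subsection{An explicit expansion}
In terms of $W$, formula \eqref{eq:gamma} reads
\begin{equation}\label{eq:gW}
(x-y)(z-y)Z(x,z)\gamma(x,y,z)=(x+z-2y)Z(x,z)-W([x,z],y).
\end{equation}
Take the second divided difference in the middle variable at the nodes $x,y,z$. This gives $Z(x,z)\gamma=-W([x,z],[x,y,z])$.

Let $p_\alpha(w)=w^\alpha$ and $b(u,v)=(u^{m-1}+v^{m-1})/(u+v)$. Then
\[
-b([x,z],[x,y,z])=y\,p_{n/2}[x^2,y^2,z^2].
\]
Indeed, both sides are symmetric in $x,z$. On both sides $x^{m-1}$ has coefficient $y/((x^2-y^2)(x^2-z^2))$, and $y^{m-1}$ has coefficient $1/((y^2-x^2)(y^2-z^2))$. From \eqref{eq:W} we also have $(x+z)\widehat W(x,z)=(x-z)^2p_m[x,x,z,z]$. Therefore
\begin{equation}\label{eq:gdd}
\gamma(x,y,z)=(x+z)\,\frac{p_{m-1}[x,x,y,z,z]+(m-1)\,y\,p_{n/2}[x^2,y^2,z^2]}{p_m[x,x,z,z]} .
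\end{equation}

Let $\sU_j$ be the Chebyshev polynomials of the second kind, and let $\sC_j=\frac12\sU_{j+1}'$ be the Gegenbauer polynomials of index $2$. Put $t=\frac12\log(x/z)$ and $\zeta=\cosh t$. The generating functions give
\[
p_{j+1}[x,z]=(xz)^{j/2}\sU_j(\zeta),\qquad p_{j+3}[x,x,z,z]=(xz)^{j/2}\sC_j(\zeta).
\]
Expand \eqref{eq:gdd} by repeated use of the rule $p_{\alpha+1}[\dots,w]=p_\alpha[\dots]+w\,p_\alpha[\dots,w]$, with $w=y$ or $w=y^2$. We obtain
\begin{equation}\label{eq:gexp}
\gamma(x,y,z)=\sum_{l=0}^{m-5}y^l(xz)^{-(l+1)/2}\frac{P_l(\zeta)}{\sC_{m-3}(\zeta)}+\rho(x,y,z).
\end{equation}
Here, with $j=m-4-l$ and $\sC_{-1}=0$,
\[
P_l=\begin{cases}2\zeta\sC_{j-1}=\dfrac{j\sC_j+(j+2)\sC_{j-2}}{j+1},&l\text{ even},\\[2mm]
2\zeta\sC_{j-1}+(m-1)\sU_j=2\sC_j+(l+1)\sU_j,&l\text{ odd}.\end{cases}
\]
The remainder $\rho$ is zero for even $m$. For odd $m$ it comes from $p_{3/2}[x^2,y^2,z^2]$ and equals
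\begin{equation}\label{eq:rho}
\rho=(m-1)y^{m-4}\,\frac{y(x+z)+xz}{(x+y)(z+y)}\cdot\frac{(xz)^{-(m-3)/2}}{\sC_{m-3}(\zeta)} .
\end{equation}

\subsection{Positivity}
Write the zeros of $\sC_{m-3}$ as $\cos\omega_k$, with $0<\omega_1<\omega_2<\dots<\pi$. Since $m\ge5$, we have $\omega_1<\pi/2$.

\begin{lem}\label{lem:FT}
Let $P$ be one of the $P_l$, or $P=\sC_j$ with $0\le j<m-3$. Then the Fourier transform of $t\mapsto P(\cosh t)/\sC_{m-3}(\cosh t)$ lies between two positive multiples of $e^{-\omega_1|\xi|}$.
\end{lem}

\begin{proof}
For $0<\omega<\pi$,
\begin{equation}\label{eq:FT}
\int_\R\frac{e^{i\xi t}\,dt}{\cosh t-\cos\omega}=\frac{2\pi\sinh((\pi-\omega)\xi)}{\sin\omega\,\sinh\pi\xi}\asymp e^{-\omega|\xi|}.
\end{equation}
The upper bound follows by partial fractions. A lower bound of the stated form is preserved under multiplication by a nonzero continuous positive definite function of $t$.

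By interlacing of zeros, $\sC_j/\sC_{j+1}$ has positive residues. So it is positive definite in $t$, and $\sC_{m-4}/\sC_{m-3}$ satisfies the lower bound. Taking products proves the lemma for $P=\sC_j$, and hence for even $l$.

Let $l$ be odd. Put $\lambda=l+1$, $L=j+2$ and $q=m-1$, so that $q=L+\lambda$. For $0<\sigma<\pi/2$ write $s=\sin\sigma$ and $c=\cos\sigma$. Then
\[
s^3P_l(c)=(1+\lambda s^2)\,c\sin L\sigma-(L+\lambda s^2)\,s\cos L\sigma .
\]
This vanishes when $\Theta(\sigma)\in\pi\Z$, where
\[
\Theta(\sigma)=L\sigma-\arctan(A\tan\sigma),\qquad A=\frac{L+\lambda s^2}{1+\lambda s^2}.
\]
Since $\Theta$ runs from $0$ to $(j+1)\pi/2$, there are $\sigma_k$ with $\Theta(\sigma_k)=k\pi$ for $1\le k\le j/2$. By degree and parity, the $\cos\sigma_k$ are all the positive zeros of $P_l$. In the same way, the positive zeros of $\sC_{m-3}$ are given by $\Theta_0(\omega_k)=k\pi$, where $\Theta_0(\sigma)=q\sigma-\arctan(q\tan\sigma)$ is increasing. Now
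\[
\tan\big(\arctan(q\tan\sigma)-\arctan(A\tan\sigma)\big)
=\frac{\lambda(c^2+qs^2)\tan\sigma}{1+\lambda s^2+q(L+\lambda s^2)\tan^2\sigma}\le\lambda sc<\lambda\sigma .
\]
So $\Theta<\Theta_0$, and therefore $\sigma_k>\omega_k$.

The polynomials $P_l$ and $\sC_{m-3}$ have the same parity. Their quotient is thus a positive multiple of a product, over the $\omega_k<\pi/2$, of factors
\[
1+\frac{\cos^2\omega_k-\cos^2\sigma_k}{\zeta^2-\cos^2\omega_k}\qquad\text{or}\qquad\frac1{\zeta^2-\cos^2\omega_k}.
\]
We have $2(\zeta^2-\cos^2\omega)=\cosh2t-\cos2\omega$. By \eqref{eq:FT} every factor is positive definite, and the factor with $k=1$ supplies the lower bound.
\end{proof}

\subsection{Proof of Proposition \ref{prop:gamma}}
Let $\cH^2$ be the Hardy space of the sector $|\arg w|<\omega_1$, with boundary measure $|dw|/|w|$. Equivalently, it is the Hardy space of a strip in the variable $\log w$. By Lemma \ref{lem:FT} and the Paley--Wiener theorem, the $l$-th term of \eqref{eq:gexp} is a positive semidefinite kernel in $(x,z)$. Its reproducing kernel space is $\cH_l=w^{-(l+1)/2}\cH^2$, with an equivalent norm.

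The remainder \eqref{eq:rho} is a sum of two positive semidefinite kernels, by the lemma with $P=\sC_1$ and $P=\sC_0$. Their spaces are $(w+y)^{-1}\cH_{m-5}$ and $w^{1/2}(w+y)^{-1}\cH_{m-5}$, and both are contained in $\cH_{m-5}$. Hence $\gamma(\cdot,y,\cdot)$ is positive semidefinite, with reproducing kernel space
\[
\mathcal K=\cH_0+\dots+\cH_{m-5}.
\]
The norms for different $y\in I$ are uniformly equivalent.

We claim that the map $\phi\mapsto\phi[\,\cdot\,,\mu]$ is bounded on $\mathcal K$, uniformly for $\mu\in I$. The function $e(w)=(4\mu w)^m/(w+\mu)^{2m}$ lies in every $\cH_l$, and $e(\mu)=1$. For $\phi\in\cH_l$,
\[
\phi[w,\mu]=\frac{\phi(w)-\phi(\mu)e(w)}{w-\mu}+\phi(\mu)\,e[w,\mu].
\]
The first term is controlled in $\cH_l$, because $|w-\mu|\ge\mu\sin\omega_1$ on the boundary of the sector. The function $e[w,\mu]$ is bounded, and is $O(1/w)$ at infinity, so it lies in $\cH_0$. This proves the claim.

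Write $\gamma(x,y,z)=\sum_i\phi_i(x)\overline{\phi_i(z)}$ with an orthonormal basis, and substitute $\phi_i(x)=\phi_i(\mu)+(x-\mu)\phi_i[x,\mu]$. By the claim, $\sum_i\phi_i[x,\mu]\overline{\phi_i[z,\mu]}$ is dominated as a kernel by $C\gamma$. So for every $\epsilon>0$, in the order of kernels,
\[
\gamma(x,y,z)\preceq(1+\epsilon)\gamma(\mu,y,\mu)+C(1+\epsilon^{-1})(\mu-x)\gamma(x,y,z)(\mu-z).
\]
Finally, \eqref{eq:gW} and Lemma \ref{lem:comp} give
\[
\frac2{\mu-y}-\gamma(\mu,y,\mu)=\frac{\partial_xW(\mu,y)}{(\mu-y)^2Z(\mu,\mu)}\ge c>0\qquad(y,\mu\in I,\ y<\mu).
\]
Choose $\epsilon$ such that $\epsilon\gamma(\mu,y,\mu)\le c$ on $I^2$, and put $\kappa=C(1+\epsilon^{-1})$. \qed

\end{document}
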